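\documentclass[aps,pre,onecolumn]{revtex4}
\usepackage{amsfonts,amssymb,amsmath}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}

\begin{document}

\title{A sharp law for escape from attracting sets under bounded noise}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Noise of bounded amplitude $\xi$ can drive an orbit away from an attractor only if $\xi$ exceeds a threshold $\xi_c$. A power law has been proposed for the mean escape time near this threshold, although the divergence is known to be faster than any power. We determine the mean escape time up to a factor that tends to one, for smooth maps in any dimension whose trapping region opens at a nondegenerate fold. It equals $K\exp\Phi(\xi-\xi_c)$, where $K$ is a constant and $\Phi$ is an explicit universal function, up to two scale factors that we compute. The rescaled escape time is asymptotically exponential. We verify the hypotheses for an open set of maps in each dimension, which in the plane contains dissipative H\'enon maps.
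\end{abstract}

\maketitle

How long a noisy system remains near an attractor is one of the oldest questions in nonequilibrium physics. For weak Gaussian noise the answer consists of the Arrhenius exponential and the prefactor found by Kramers~\cite{Kra40,HTB90}, and there is a corresponding theory for maps~\cite{DeG09}. Bounded noise poses a different problem. Escape is impossible up to a critical amplitude $\xi_c$, which measures the intensity of the attraction (see~\cite{YuW26} and references therein). The natural small parameter is therefore $\eta=\xi-\xi_c$, and one would like a counterpart of Kramers' formula for the mean escape time $\langle T\rangle$ as $\eta\downarrow0$.

Rodrigues, Grebogi and de Moura~\cite{RGM10} modelled this situation by a system with a hole. Taking the measure of the hole to be proportional to its area, they argued that $\langle T\rangle\approx\eta^{-3/2}$ in two dimensions. Such a law can hold only in an intermediate range, since Zmarrou and Homburg~\cite{ZmH07} had proved that mean escape times of smooth random diffeomorphisms exceed $C_k\eta^{-k}$ for every $k$. Later work clarified the geometry of the transition. The support of the stationary measure collides with a dual repeller~\cite{LRR15}. Both sets can be followed with a boundary map~\cite{KLR23}, and numerical studies relate the collision to fold and heteroclinic bifurcations of that map~\cite{LRT25}. The closest quantitative work is one-dimensional. Olic\'on-M\'endez~\cite{Oli} studied quasi-stationary measures and escape times of interval maps near the bifurcation, and tails of stationary densities are analysed in~\cite{Oli,TOL25}. We know of no asymptotic formula for $\langle T\rangle$ itself, as opposed to bounds or estimates of its logarithm, even on the interval.

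Here we prove such a formula for the fold at a fixed point, in every dimension $d$:
\begin{equation}
\label{eq.main}
\langle T\rangle=[K+o(1)]\,e^{\Phi(\eta)},\qquad
\Phi(\eta)=\sqrt{\frac{\kappa p_*}{a}}\;\mathcal A\Big(\frac{p_*\eta}{\kappa}\Big),\qquad
\mathcal A(\epsilon)=2\int_1^\infty\Big(\frac{\ln t}{t}-\epsilon\Big)_+^{1/2}dt .
\end{equation}
The function $\mathcal A$ is the same for all systems, and $\kappa$, $a$, $p_*$ are explicit local quantities. For uniform noise $\kappa=(d+1)/2$. All global features of the dynamics are collected in the constant $K$, so the prefactor contains no power of $\eta$, no logarithm and no oscillation. In particular,
\begin{equation}
\label{eq.log}
\ln\langle T\rangle=\frac{\pi\kappa}{\sqrt{a\eta}}
\Big[\ln\frac1\eta+\ln\ln\frac1\eta+\ln\frac{\kappa}{4p_*}+o(1)\Big].
\end{equation}
We claim no priority for the leading order of Eq.~(\ref{eq.log}) on the interval. Equation~(\ref{eq.main}) is much stronger than Eq.~(\ref{eq.log}), because it gives $\ln\langle T\rangle$ with error $o(1)$ rather than $o(\eta^{-1/2})$.

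\medskip

To state the result precisely, let $f:\mathbb R^d\to\mathbb R^d$ be a $C^\infty$ map, not necessarily invertible, and consider
\begin{equation}
x_{j+1}=f(x_j)+\xi\omega_j .
\end{equation}
The $\omega_j$ are independent, with density $(1-|\omega|)^\beta\rho(\omega)$ on the unit ball. Here $\beta>-1$, and $\rho$ is positive and continuous on the closed ball and smooth near its boundary. Uniform noise has $\beta=0$. We fix an open set $U$, let $T$ be the first time at which $x_j\notin U$, and write $\langle T\rangle=\E_xT$ for its mean when $x_0=x$. Let $P$ be the transition kernel. Since the noise is additive and has a density, $P$ maps bounded functions to continuous ones, and $P(x,\cdot)$ is continuous in $\xi$ in total variation, uniformly in $x$.

We make three assumptions.

(H1) \emph{Quadratic tangency.} There are a compact set $D\subset U$ with smooth boundary and a number $\xi_c>0$ such that $|x'-f(x)|\ge\xi_c$ for all $x\in D$ and $x'\notin\operatorname{int}D$. Equality holds for exactly one pair, which has the form $x=x'=x_*$. This minimum is nondegenerate on $\partial D\times\partial D$.

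(H2) \emph{Fold.} The displacement $|x-f(x)|$ has a critical point at $x_*$, and its Hessian $\Omega$ there has a negative eigenvalue.

(H3) \emph{Accessibility.} At $\xi=\xi_c$, the set $D$ carries a unique stationary measure $\mu$, and $x_*\in\operatorname{supp}\mu$. At the same amplitude, there are points arbitrarily close to $x_*$ from which $T<\infty$ has positive probability, and the mean time needed to leave $U\setminus D$ is bounded over all starting points.

By (H1), $D$ traps all random orbits when $\xi\le\xi_c$. The last condition in (H3) holds whenever $U$ is bounded and every deterministic orbit starting in $U$ enters $D$. Indeed, from any point of $\overline U$ an arbitrarily small kick leads onto such an orbit. Hence $\operatorname{int}D$ is reached with positive probability, and compactness makes the time and the probability uniform. We do not assume that the deterministic attractor in $D$ is a fixed point.

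The vector $n=(x_*-f(x_*))/\xi_c$ is the outer normal to $D$ at $x_*$. Criticality in (H2) means that $Df(x_*)^{\mathsf T}n=n$, so $Df(x_*)$ preserves $n^\perp$. Let $J$ be its restriction to $n^\perp$, and let $S$ be the restriction of the quadratic form $n\cdot D^2f(x_*)$. By (H1), $\Omega$ is positive definite on $n^\perp$. Having a negative eigenvalue, it is therefore invertible, with $n\cdot\Omega^{-1}n<0$. We set
\begin{equation}
\label{eq.const}
\kappa=\beta+\frac{d+1}{2},\qquad
a=-\frac{1}{2\,n\cdot\Omega^{-1}n},\qquad
(\xi_cp_*)^\kappa=\rho(n)\,\Gamma(\beta+1)\,\frac{(2\pi)^{(d-1)/2}}{\sqrt\Delta},
\end{equation}
where
\begin{equation}
\label{eq.Delta}
\ln\Delta=\frac1{2\pi}\int_0^{2\pi}
\ln\det\big[(e^{i\theta}-J)^*(e^{i\theta}-J)-\xi_cS\big]\,d\theta .
\end{equation}
The matrix in brackets will be shown to be positive definite. If $d=1$, then $\Delta=1$ and the transverse variables below are absent.

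\medskip
\noindent\textbf{Theorem.} \emph{Assume (H1)--(H3). There is a constant $K\in(0,\infty)$ such that Eq.~(\ref{eq.main}) holds as $\eta\downarrow0$, uniformly over initial points in $D$. Moreover, $T/\langle T\rangle$ converges in distribution to an exponential variable of mean one.}
\medskip

The proof has five steps. We first find coordinates in which the best possible kick acts almost as a one-dimensional map. We then build two functions that bound the escape probability from above and below. They are modelled on the WKB expansion for jump processes~\cite{KMS85,AsM10}, with corrections that turn it into exact inequalities. Next we cut the orbit into independent cycles. We then show that an escaping orbit forgets its position within one step, which makes the prefactor converge. The last step assembles these facts. The letters $C$ and $c$ denote positive constants independent of $\eta$.

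\medskip

The first step is the choice of coordinates. Put $x_*=0$, and take a smooth function $V$, tending to $+\infty$ at infinity, with $D=\{V\le0\}$, $\partial D=\{V=0\}$ and $\nabla V(0)=n$. Near the origin we use
\[
s=V(x),\qquad y=x-(n\cdot x)\,n_1\in n^\perp,\qquad n_1=\frac{\Omega^{-1}n}{n\cdot\Omega^{-1}n}.
\]
For a step $x\to x'$ we define the \textbf{slack} $r=\xi-|x'-f(x)|$. The step is possible only if $r\ge0$. We give weight one to the space coordinates and weight two to $\eta$ and $r$. The symbol $O_k$ denotes a smooth function whose Taylor series contains only terms of weight at least $k$. We write $R[w]$ for the value of a quadratic form $R$ at $w$.

The linear part of $|x'-f(x)|-\xi_c$ is $s'-s$. Solving for $s'$ gives
\begin{equation}
\label{eq.step}
s'=s+\eta-r+as^2+s\,l\cdot(y-y')-q(y,y')+O_3,
\end{equation}
for some vector $l$. Here $q$ is the quadratic part of $|x'-f(x)|$ on $\partial D\times\partial D$, which is positive definite by (H1). The other quadratic terms have the stated form because, for $y'=y$, the whole quadratic part must equal $-\frac12\Omega[sn_1+y]=as^2-q(y,y)$. If $\partial D$ is given to second order by $n\cdot x=-\frac12\mathrm{II}[y]$, expansion of the Euclidean norm yields
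\begin{equation}
\label{eq.q}
2q(y,y')=\xi_c^{-1}|y'-Jy|^2-S[y]+\mathrm{II}[y]-\mathrm{II}[y'] .
\end{equation}

We treat $q$ by the Riccati construction of linear-quadratic control. The minimum of $2\sum_{j<k}q(y_j,y_{j+1})$ over $y_1,\dots,y_k$, with $y_0=y$, is a positive definite form in $y$. It increases with $k$ and is at most $2q(y,0)$. Its limit, which we denote by $\|y\|^2$, satisfies $\|y\|^2=\min_{y'}\{2q(y,y')+\|y'\|^2\}$. Completing the square, we obtain a linear map $A$ and a positive definite form $R$ with
\begin{equation}
\label{eq.ric}
2q(y,y')+\|y'\|^2-\|y\|^2=R[y'-Ay].
\end{equation}
Setting $y'=Ay$ shows that $\|A\|<1$. Now extend Eqs.~(\ref{eq.q}) and (\ref{eq.ric}) to Hermitian forms and put $y'=e^{i\theta}y$. The matrix in Eq.~(\ref{eq.Delta}) is then seen to equal $\xi_c(e^{i\theta}-A)^*R\,(e^{i\theta}-A)$. By Jensen's formula $\ln|\det(e^{i\theta}-A)|$ has mean zero, so $\Delta=\xi_c^{d-1}\det R$. Consequently
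\begin{equation}
\label{eq.pstar}
p_*^\kappa=\rho_*\,\Gamma(\beta+1)\frac{(2\pi)^{(d-1)/2}}{\sqrt{\det R}},
\qquad \rho_*=\xi_c^{-d-\beta}\rho(n).
\end{equation}

We now replace $s$ by either of the two coordinates
\begin{equation}
\label{eq.u}
u_\pm=s+s\,l\cdot y-\tfrac12\|y\|^2+\chi(s,y,\eta)\pm M\|y\|^4 ,
\end{equation}
where $\chi$ is a homogeneous polynomial of weight three that vanishes at $y=0$. We drop the subscript in statements that hold for both signs. By Eqs.~(\ref{eq.step}) and (\ref{eq.ric}),
\begin{equation}
\label{eq.nf}
u'=u+v-r-\tfrac12R[y'-Ay]+O_3,\qquad v=v(u)=\eta+au^2 .
\end{equation}
Thus $u'$ decreases with $r$. At $r=0$ it has a nondegenerate maximum $\hat u$ in $y'$, attained at $\hat y=Ay+O_2$. This maximum differs from the value at $y'=Ay$ by $O_4$.

Let $\Pi(s,y,\eta)$ be the weight-three part of the remainder in Eq.~(\ref{eq.nf}) at $r=0$ and $y'=Ay$, computed with $\chi=0$. Including $\chi$ adds $\chi(s,Ay,\eta)-\chi(s,y,\eta)$ to it. We choose
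\[
\chi=\sum_{j\ge0}\big[\Pi(s,A^jy,\eta)-\Pi(s,0,\eta)\big],
\]
which leaves only $\Pi(s,0,\eta)=b_1s^3+b_2\eta s$. With $v_1(u)=b_1u^3+b_2\eta u$ we get
\[
\hat u_\pm=u_\pm+v+v_1+O_4\pm M\big(\|Ay\|^4-\|y\|^4\big)+O_5 .
\]
The term $O_4$ does not depend on $M$ and is bounded by $C(v^2+\|y\|^4)$. Since $\|A\|<1$, we can fix $M$ so large that, near the origin and for small $\eta\ge0$,
\begin{equation}
\label{eq.onesided}
\hat u_+\le u_++v+v_1+Cv^2,\qquad \hat u_-\ge u_-+v+v_1-Cv^2 .
\end{equation}
Here $v$ and $v_1$ are evaluated at $u_+$ and $u_-$, respectively. These bounds no longer involve $y$, and $v_1$ is odd in $u$.

We also need the law of the loss $z=\hat u-u'$, weighted by a smooth positive function $W(y')$. In the coordinates $(r,y')$ the transition density is $r_+^\beta\phi$, where $\phi$ is smooth and equals $\rho_*$ when all variables vanish. By the Morse lemma with parameters we can write $z=\tilde r+\frac12|\tilde w|^2$. Here $\tilde w$ is a coordinate replacing $y'$, and $\tilde r$ is $r$ times a smooth positive function. On integrating over the level sets of $z$, the terms linear in $\tilde w$ cancel. Hence, in this chart, the weighted law of $z$ has density
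\begin{equation}
\label{eq.loss}
G(x,\eta)\,W(\hat y)\,\frac{z^{\kappa-1}}{\Gamma(\kappa)}\,[1+O(z)],\qquad 0<z<z_1,
\end{equation}
for some fixed $z_1>0$. The coefficient is
\[
G=\phi\,\Gamma(\beta+1)(2\pi)^{(d-1)/2}\,|\partial_ru'|^{-\beta-1}\det(-\partial_{y'}^2u')^{-1/2},
\]
evaluated at $r=0$, $y'=\hat y$. By Eq.~(\ref{eq.pstar}), $\ln(G/p_*^\kappa)=c_1u+c_2\cdot y+O_2$. The coefficients $c_1\in\mathbb R$ and $c_2\in n^\perp$ are the same for both signs, since the quartic term in Eq.~(\ref{eq.u}) changes $G$ only by $O_2$.

Define $\ell$ by $\ell\cdot(y-Ay)=c_2\cdot y$, and take $W_\pm(y)=\exp(\ell\cdot y\pm M_1\|y\|^2)$. Then
\[
\ln\frac{G\,W_\pm(\hat y)}{p_*^\kappa W_\pm(y)}=c_1u+O_2\pm M_1\big(\|Ay\|^2-\|y\|^2\big)+O_3,
\]
with $O_2$ independent of $M_1$. For a large fixed $M_1$ it follows that, near the origin,
\begin{equation}
\label{eq.weight}
G\,W_+(\hat y)\le p_*^\kappa e^{c_1u+Cv}W_+(y),\qquad
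G\,W_-(\hat y)\ge p_*^\kappa e^{c_1u-Cv}W_-(y).
\end{equation}

Finally we fix a small ball $N'$ about the origin. For $x$ near $0$ and small $\eta$, every accessible point of $N'$ lies in the chart and has $z<z_1$. Conversely, the accessible points of the chart with $z$ below a fixed positive number lie in $N'$. By Eq.~(\ref{eq.u}) we may also assume that
\begin{equation}
\label{eq.below}
u_\pm\le s+|s|/4+\eta\quad\text{on }N'.
\end{equation}

\medskip

The second step is the construction of the two bounds. For small $v>0$ let $p$ be the larger root of
\begin{equation}
\label{eq.p}
pv=\kappa\ln(p/p_*),
\end{equation}
and put $L=\ln(1/v)$ and $\bar v=v-\kappa/p$. As $v\to0$ we have $p\sim\kappa L/v$ and $\bar v\sim v$, and differentiation gives $dp/dv=-p/\bar v$. We regard these quantities as even functions of $u$, through $v=\eta+au^2$. Equation~(\ref{eq.p}) says that
\begin{equation}
\label{eq.gamma}
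e^{p(v-z)}\,\frac{p_*^\kappa z^{\kappa-1}}{\Gamma(\kappa)}=\frac{p^\kappa z^{\kappa-1}e^{-pz}}{\Gamma(\kappa)}
\end{equation}
is a probability density in $z>0$. Under it, $v-z$ has mean $\bar v$ and variance $\kappa/p^2$. We define the odd function
\begin{equation}
\label{eq.p1}
p_1=-\frac1{\bar v}\Big[c_1u+pv_1+\tfrac12(\partial_up)\Big(\bar v^2+\frac{\kappa}{p^2}\Big)\Big].
\end{equation}
Since $u$ and $\partial_uv$ are $O(v^{1/2})$, we have, uniformly in $\eta$,
\begin{equation}
\label{eq.der}
v_1=O(v^{3/2}),\quad \partial_up=O(Lv^{-3/2}),\quad \partial_u^2p=O(Lv^{-2}),\quad
p_1=O(Lv^{-1/2}),\quad \partial_up_1=O(Lv^{-1}).
\end{equation}
For $\eta>0$ and $|u|\le u_0$ set
\begin{equation}
\label{eq.H}
H_\pm(u)=\exp\Big[-\int_u^{u_0}(p+p_1)\,d\tilde u\mp M_2\int_0^uL^2\,d\tilde u\Big],
\end{equation}
and extend $H_\pm$ continuously by constants. Given $M_2$, we take $u_0$ and $\eta$ so small that $M_2L\sqrt v\le1$ and $|p_1|+M_2L^2\le p/4$ on this interval. Then $H_\pm$ are nondecreasing. Let
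\[
h_\pm=W_\pm(y)\,H_\pm(u_\pm)\ \text{ on }N',\qquad h_\pm=0\ \text{ elsewhere}.
\]
We claim that, \emph{if $M_2$ is large, there is a neighbourhood $N\subset N'$ of the origin such that, for all small $\eta$,}
\begin{equation}
\label{eq.super}
Ph_+\le h_+\quad\text{and}\quad Ph_-\ge h_-\quad\text{on }N .
\end{equation}

To prove this, put $B=2+6/\kappa$. Equations~(\ref{eq.onesided})--(\ref{eq.weight}) and the monotonicity of $H_\pm$ give $Ph_+\le I_+h_+$ and $Ph_-\ge I_-h_-$, where
\[
I_\pm=e^{c_1u\pm Cv}\int_0^{z_\pm}
\frac{H_\pm(u+v+v_1\pm Cv^2-z)}{H_\pm(u)}\,(1\pm Cz)\,\frac{p_*^\kappa z^{\kappa-1}}{\Gamma(\kappa)}\,dz,
\]
with $z_+=z_1$ and $z_-=Bv$. For $z>Bv$ the ratio in the integrand is at most $\exp[-(B-2)pv/2]\le v^2$, so this range contributes $O(v^2)$. For $z\le Bv$ we apply Taylor's formula and Eq.~(\ref{eq.der}). The ratio, multiplied by $e^{c_1u\pm Cv}(1\pm Cz)$, equals $e^{p(v-z)+X}$ with
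\[
X=c_1u+pv_1+\tfrac12(\partial_up)(v-z)^2+(p_1\mp M_2L^2)(v-z)+O(vL).
\]
Now $X=O(L\sqrt v)$, so $e^X=1+X+O(vL^2)$. The constants in these estimates do not depend on $M_2$, because $M_2L\sqrt v\le1$. We integrate against the density (\ref{eq.gamma}). Extending the integral of the polynomial terms to $z>Bv$ costs $O(v^2)$, and the mean of the terms without $M_2$ vanishes by Eq.~(\ref{eq.p1}). Therefore
\[
I_\pm=1\mp M_2L^2\bar v+O(vL^2),
\]
which proves Eq.~(\ref{eq.super}) for large $M_2$.

We need two limits of these functions. As $\eta\downarrow0$, the monotone functions $H_\pm$ converge to continuous functions that are positive exactly for $u>0$. The convergence is thus uniform. This defines $h_\pm$ at $\eta=0$, and Eq.~(\ref{eq.super}) persists there.

For the limit on the side $u<0$, observe that $\Phi(\eta)$ is the area of the region
\[
\{(u,p):\ p>0,\ \ \eta+au^2\le\kappa\ln(p/p_*)/p\},
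\]
as one sees by putting $p=p_*t$. The upper boundary of the region is the root $p$ chosen above. Its lower boundary, and its part with $|u|>u_0$, stay bounded and converge as $\eta\downarrow0$. Hence
\begin{equation}
\label{eq.area}
\Phi(\eta)-\int_{-u_0}^{u_0}p\,du\quad\text{has a finite limit.}
\end{equation}
Since $p_1$ is odd, $\int_u^{u_0}(p+p_1)=\int_{-u_0}^{u_0}p-\int_{-u_0}^u(p+p_1)$. It follows that
\begin{equation}
\label{eq.left}
e^{\Phi(\eta)}H_\pm(u)\to H^*_\pm(u)\in(0,\infty)\quad\text{locally uniformly for }u<0,
\qquad \lim_{u\uparrow0}H^*_\pm(u)=\infty .
\end{equation}

\medskip

The third step connects these local estimates with the rest of the dynamics, using the splitting method of Athreya and Ney and of Nummelin~\cite{AtN78,Num78}. As $\mu$ has a density, there is a point $x_\circ\in\operatorname{supp}\mu\cap\operatorname{int}D$. Let $\nu$ be the uniform law on the ball of radius $\xi_c/2$ about $f(x_\circ)$. There are a small ball $B_\circ$ about $x_\circ$ and a number $\gamma>0$ such that $P(x,\cdot)\ge\gamma\nu$ for $x\in B_\circ$ and all small $\eta\ge0$. At each visit to $B_\circ$ we may thus, with probability $\gamma$, draw the next point from $\nu$. Let $\Theta\ge1$ be the index of the first point so drawn. At time $\Theta$ the process starts afresh.

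At $\eta=0$ the time averages of $P^j(x,\cdot)$, $x\in D$, converge weakly to $\mu$, by compactness and uniqueness. So $B_\circ$ is reached from every point of $D$ with positive probability. By continuity, compactness and (H3), there is $j_0$ such that $\Prob_x(\Theta\wedge T\le j_0)\ge c$ on $U$. Continuity in total variation extends this to small $\eta$, and therefore
\begin{equation}
\label{eq.tail}
\Prob_x(\Theta\wedge T>j)\le Ce^{-cj},\qquad x\in U .
\end{equation}
In particular, the law of the path up to time $\Theta\wedge T$ converges in total variation as $\eta\downarrow0$, uniformly in $x$. Define
\[
\psi_\eta(x)=\Prob_x(T<\Theta),\qquad \pi_\eta=\int\psi_\eta\,d\nu .
\]
Then $\psi_\eta\to\psi_0$ uniformly. Since $D$ is invariant at $\eta=0$, the function $\psi_0$ vanishes on $D$ and equals the probability that $T<\infty$. We shrink $N$ so that it lies in $U$ and avoids $B_\circ$. Then $\psi_\eta=P\psi_\eta$ on $N$, and $\psi_\eta$ is continuous there.

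By (H1) and compactness, we can fix a small $\delta_0>0$ with the following property for $\eta\le\delta_0^2$: every possible step with $V(x)\le\delta_0$ and $V(x')\ge-\delta_0$ has both ends in $N$. We also require that $2\delta_0<u_0$, that $\{V\le\delta_0\}\subset U$, and that $D_0=\{V\le-\delta_0\}$ contains $B_\circ$ and $\operatorname{supp}\nu$.

For $0<|t|\le\delta_0$ we call
\[
E_t=\{x\in N:\ t\le s\le t+C_0t^2,\ \|y\|\le C_0|t|\}
\]
the \textbf{gate} at level $t$. If $C_0$ is large and $\eta\le t^2$, \emph{every step from $\{V\le t\}$ to $\{V>t\}$ lands in $E_t$.} Indeed, for small $N$, Eq.~(\ref{eq.step}) gives
\[
s'-s+c\|y'\|^2\le C(\eta+s^2).
\]
So $0\le t-s\le C[3t^2+2(t-s)^2]$. As $t-s$ is small, this forces $t-s=O(t^2)$. The same inequality then gives $s'-t=O(t^2)$ and $\|y'\|^2=O(t^2)$. The constant $C_0$ does not depend on $\delta_0$, so we may assume that the gates are compact subsets of $N$.

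On $E_t$ we have $u_\pm=t+O(t^2)$ and $u_+-u_-=O(t^4)$. By Eq.~(\ref{eq.H}),
\begin{equation}
\label{eq.ratio}
h_+=h_-\big[1+O(|t|\ln^2|t|)\big]\quad\text{on }E_t,\quad\text{uniformly for }0\le\eta\le t^2 .
\end{equation}
Equations~(\ref{eq.below}) and (\ref{eq.left}) also give
\begin{equation}
\label{eq.bottom}
h_\pm\le Ce^{-\Phi}\quad\text{on }D_0\cup E_{-\delta_0},
\end{equation}
where $e^{-\Phi}$ is read as zero when $\eta=0$.

Let $0<\delta\le\delta_0$ and $\eta\le\delta^2$. Start at $x\in N$ with $V(x)\le\delta$, and let $\tau$ be the first time at which $V(x_j)\notin(-\delta_0,\delta]$. Before $\tau$ the orbit stays in $N$, so $\tau$ is finite by Eq.~(\ref{eq.tail}). At time $\tau$ it is in $D_0$ or in $E_\delta$. Optional stopping, with Eqs.~(\ref{eq.super}) and (\ref{eq.bottom}), yields
\begin{equation}
\label{eq.stop}
\E_x[h_+(x_\tau);\,x_\tau\in E_\delta]\le h_+(x),\qquad
\E_x[h_-(x_\tau);\,x_\tau\in E_\delta]\ge h_-(x)-Ce^{-\Phi}.
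\end{equation}
Take $\delta=\delta_0$ first. Since $h_+\ge c$ on $E_{\delta_0}$, an orbit starting in $E_{-\delta_0}$ passes the level $\delta_0$ before returning to $D_0$ with probability at most $Ce^{-\Phi}$. An orbit that starts in $D_0$ and escapes before $\Theta$ must make such a passage, beginning with a step out of $D_0$ at some time $j<\Theta\wedge T$. Summing over $j$ with Eq.~(\ref{eq.tail}), we find that $\psi_\eta\le Ce^{-\Phi}$ on $D_0$. For general $\delta$ the Markov property now gives
\begin{equation}
\label{eq.psi}
\psi_\eta(x)=\E_x[\psi_\eta(x_\tau);\,x_\tau\in E_\delta]+O(e^{-\Phi}).
\end{equation}
The constants in Eqs.~(\ref{eq.stop}) and (\ref{eq.psi}) do not depend on $\delta$.

\medskip

The fourth step takes place at $\eta=0$. We show that \emph{there is $k_+\in(0,\infty)$ such that}
\begin{equation}
\label{eq.exit}
\lim_{\delta\downarrow0}\ \sup_{E_\delta}\big|\psi_0/h_+-k_+\big|=0 .
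\end{equation}
Let $k(\delta)=\max_{E_\delta}\psi_0/h_+$. By Eqs.~(\ref{eq.stop}) and (\ref{eq.psi}), $\psi_0\le k(\delta)h_+$ on $N\cap\{V\le\delta\}$. Hence $\limsup_{\delta'\downarrow0}k(\delta')\le k(\delta)$ for every $\delta$, and $k(\delta)$ has a finite limit $k_+$.

For $x\in E_{\delta_0}$ we have $|x_*-f(x)|=\xi_c-\delta_0+O(\delta_0^2)<\xi_c$. A whole neighbourhood of $x_*$ is therefore accessible from $x$ in one step. By (H3) and continuity, $\psi_0>0$ on an open subset of that neighbourhood. Thus $\psi_0\ge c$ on the compact set $E_{\delta_0}$, and Eqs.~(\ref{eq.stop}) and (\ref{eq.psi}) give $\psi_0\ge ch_-$ on $N\cap\{V\le\delta_0\}$. With Eq.~(\ref{eq.ratio}), this shows that $k_+>0$.

It remains to prove that the oscillation of $\psi_0/h_+$ over $E_\delta$ tends to zero. Let $g=\psi_0/h_+$ on $N\cap\{V\le\delta_0,\ h_+>0\}$, and $g=0$ elsewhere. This function is bounded. We use the coordinates $(u,y)=(u_+,y)$. In this step $v$, $p$ and $L$ denote their values at $u=\delta$, so that $p$ is of order $L/\delta^2$. Consider
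\[
Z=\{|u-\delta|\le\delta^2L^4,\ \|y\|\le\delta L\}\supset E_\delta,\qquad
\hat P(x,dx')=P(x,dx')\,\frac{h_+(x')}{h_+(x)} .
\]
For $x\in Z$ the measure $\hat P(x,\cdot)$ has mass at most one. Every point accessible from $Z$ lies in $D_0$ or in $N\cap\{V\le\delta_0\}$, where $\psi_0=gh_+$. Hence $g=\hat Pg$ on $Z$.

We compare $\hat P$ with the kernel $\bar P$ of the linear chain
\begin{equation}
\label{eq.model}
y'=Ay+w,\qquad u'=u+v-\tfrac12R[w]-\zeta .
\end{equation}
Here $w$ is a centred Gaussian vector with covariance $(pR)^{-1}$, and $\zeta$ is an independent gamma variable with shape $\beta+1$ and rate $p$. By Eqs.~(\ref{eq.pstar}) and (\ref{eq.p}), the density of $\bar P$ with respect to $du'\,dy'$ is exactly
\[
\rho_*\,\zeta_+^\beta\,e^{p(u'-u)},
\]
where $\zeta$ is now the function of $(x,x')$ defined by Eq.~(\ref{eq.model}). For $x,x'\in Z$, the density of $P$ is $\rho_*r_+^\beta[1+O(\delta L)]$. Equation~(\ref{eq.nf}) gives $r=\zeta+O(\delta^3L^6)$, and Eq.~(\ref{eq.der}) gives
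\[
h_+(x')/h_+(x)=e^{p(u'-u)}\,[1+O(\delta L^9)].
\]
Where $\zeta\ge\delta^{5/2}$, the densities of $\hat P$ and $\bar P$ therefore have ratio $1+O(\delta^{1/3})$. The event $\zeta<\delta^{5/2}$ has $\bar P$-probability $O((p\delta^{5/2})^{\beta+1})$. Since both kernels have mass at most one, we conclude that
\[
|g(x)-\bar Pg(x)|\le C\big[\delta^c+\bar P(x,\mathbb R^d\setminus Z)\big],\qquad x\in Z .
\]

Run the linear chain from a point of $E_\delta$ for $m=\lceil L^3\rceil$ steps. With probability $1-O(me^{-cL^2})$ all $\|w_j\|\le\delta\sqrt L$, and then all $\|y_j\|\le C\delta\sqrt L$. Also $mv=O(\delta^2L^3)$, and the sum of the nonnegative terms $\frac12R[w_j]+\zeta_j$ has mean $m\kappa/p=O(\delta^2L^2)$. So the chain stays in $Z$ with probability tending to one. Summing the last inequality up to time $m$, or up to the exit from $Z$ if that comes first, gives
\begin{equation}
\label{eq.compare}
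\sup_{E_\delta}|g-\bar P^mg|\le Cm\delta^c+o(1)\to0 .
\end{equation}

Now start two copies of the linear chain at points $x,\tilde x\in E_\delta$, and give them the same $w_1,\dots,w_{m-1}$. The vector $A^m(y-\tilde y)$ is $o(\delta/L)$, which is much smaller than $p^{-1/2}$. We can thus couple the last Gaussian variables so that $\tilde w_m=w_m+A^m(y-\tilde y)$ with probability tending to one. Then $y_m=\tilde y_m$. Apart from the sums of the gamma variables, $u_m$ and $\tilde u_m$ differ by $O(\delta^2)$, again with probability tending to one. Each of these sums is independent of the Gaussian variables and has a gamma law of shape $m(\beta+1)$ and rate $p$. Its density is unimodal, with maximum $O(p/\sqrt m)$. A translation by $O(\delta^2)$ therefore changes its law in total variation by
\[
O\big(p\delta^2/\sqrt m\big)=O(L^{-1/2}).
\]
So $\bar P^m(x,\cdot)-\bar P^m(\tilde x,\cdot)\to0$ in total variation, uniformly over $x,\tilde x\in E_\delta$. Together with Eq.~(\ref{eq.compare}), this proves Eq.~(\ref{eq.exit}).

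\medskip

In the fifth step we let $\eta\downarrow0$ first and $\delta\downarrow0$ afterwards. We write $o_\delta(1)$ for an error whose upper limit in $\eta$, in absolute value and uniformly on the set concerned, tends to zero with $\delta$. For fixed $\delta$ the functions $\psi_\eta$ and $h_\pm$ converge uniformly on $E_\delta$, and the limits of $h_\pm$ are positive there. By Eqs.~(\ref{eq.ratio}) and (\ref{eq.exit}),
\[
\psi_\eta=k_+h_\pm[1+o_\delta(1)]\quad\text{on }E_\delta .
\]
We insert this in Eq.~(\ref{eq.psi}) and use Eqs.~(\ref{eq.stop}) and (\ref{eq.ratio}). On $E_{-\delta}$ we obtain $\psi_\eta=k_+h_+[1+o_\delta(1)]+O(e^{-\Phi})$. By Eq.~(\ref{eq.left}), $e^\Phi h_+$ converges uniformly on $E_{-\delta}$ to $h_*=W_+H_+^*$, and the minimum of $h_*$ on this gate tends to infinity as $\delta\downarrow0$. The additive error can thus be absorbed:
\[
e^{\Phi}\psi_\eta=k_+h_*[1+o_\delta(1)]\quad\text{on }E_{-\delta}.
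\]

Let $\sigma$ be the first time at which $V(x_j)>-\delta$. For an orbit started from $\nu$ we have $x_\sigma\in E_{-\delta}$ and $\pi_\eta=\E_\nu[\psi_\eta(x_\sigma);\,\sigma<\Theta]$. By the convergence of the path laws,
\begin{equation}
\label{eq.pi}
e^{\Phi}\pi_\eta=k_+\,k_-(\delta)\,[1+o_\delta(1)],\qquad
k_-(\delta)=\E^0_\nu[h_*(x_\sigma);\,\sigma<\Theta],
\end{equation}
where $\E^0$ refers to $\eta=0$. The number $k_-(\delta)$ is finite. It is also positive. Indeed, $x_*\in\operatorname{supp}\mu$, so the critical process visits $\{V>-\delta\}$ with positive probability, and its cycles are identically distributed.

The left side of Eq.~(\ref{eq.pi}) does not depend on $\delta$. Its upper and lower limits as $\eta\downarrow0$ are thus positive and finite, and their ratio is arbitrarily close to one. Hence they coincide, $k_-(\delta)$ has a limit $k_-\in(0,\infty)$, and
\[
e^{\Phi(\eta)}\pi_\eta\to k_+k_- .
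\]

Each cycle ends in escape with probability $\pi_\eta$. Wald's identity gives $\E_\nu T=\E_\nu(\Theta\wedge T)/\pi_\eta$, and by Eq.~(\ref{eq.tail}) the numerator tends to $\bar\Theta=\E^0_\nu\Theta$. For $x\in D$,
\[
\E_xT=\E_x(\Theta\wedge T)+[1-\psi_\eta(x)]\,\E_\nu T .
\]
The first term is bounded and $\psi_\eta\to0$ uniformly on $D$. This proves Eq.~(\ref{eq.main}), with
\begin{equation}
\label{eq.K}
K=\frac{\bar\Theta}{k_+k_-}.
\end{equation}
For the distribution, renewal at $\Theta$ gives, for $\lambda>0$,
\[
\E_\nu e^{-\lambda\pi_\eta T}
=\frac{\E_\nu[e^{-\lambda\pi_\eta T};\,T<\Theta]}{1-\E_\nu[e^{-\lambda\pi_\eta\Theta};\,\Theta<T]}
=\frac{\pi_\eta+o(\pi_\eta)}{\pi_\eta+\lambda\pi_\eta\bar\Theta+o(\pi_\eta)}
\to\frac1{1+\lambda\bar\Theta}.
\]
Here we used Eq.~(\ref{eq.tail}), which with the Cauchy--Schwarz inequality gives $\E_\nu[T;\,T<\Theta]=O(\sqrt{\pi_\eta})$. Starting from $x\in D$ adds one cycle of bounded mean length, which ends in escape with probability $o(1)$. The theorem is proved.

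To obtain Eq.~(\ref{eq.log}), note that Eq.~(\ref{eq.p}) implies $p=(\kappa/v)[L+\ln L+\ln(\kappa/p_*)+o(1)]$. In the integral of Eq.~(\ref{eq.area}), the range $|u|>\eta^{1/4}$ contributes $O(\eta^{-1/4}\ln\eta^{-1})$. On the rest we put $u=\sqrt{\eta/a}\,\tan\theta$, so that $du/v=d\theta/\sqrt{a\eta}$ and $L=\ln\eta^{-1}+\ln\cos^2\theta$. There $\ln L-\ln\ln\eta^{-1}$ is bounded and tends to zero pointwise. The result follows from $\int_{-\pi/2}^{\pi/2}\ln\cos^2\theta\,d\theta=-\pi\ln4$.

\medskip

To show that the hypotheses describe a robust situation, we verify them for an open set of maps. Let $e_1$ be the first unit vector of $\mathbb R^d$, and start with
\[
f_0(x)=(e_1\cdot x)^2e_1,\qquad D=\{|x-e_1/10|\le2/5\}.
\]
The image $f_0(D)$ is the segment from $0$ to $e_1/4$. Its distance from the complement of $D$ is $\xi_c=1/4$, attained only for $x=x'=e_1/2$. Equation~(\ref{eq.q}) gives $q=\frac54|y|^2+\frac34|y'|^2$, and $\Omega=\operatorname{diag}(-2,4,\dots,4)$. So (H1) and (H2) hold.

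Now let $f$ be any smooth map that is sufficiently $C^2$-close to $f_0$ on $\{|x|\le2\}$. The nondegenerate critical point of the displacement persists, and it defines the new $x_*$, $\xi_c$ and $n$. We move $D$ by a small rigid motion so that $x_*$ lies on its boundary with normal $n$. In a neighbourhood of $(x_*,x_*)$ of fixed size, $|x'-f(x)|$ decreases with $s$ and increases with $s'$. On $s=s'=0$ it is strictly convex, with a critical point at $(x_*,x_*)$. Outside this neighbourhood the strict inequality in (H1) persists by compactness. Thus (H1) and (H2) still hold.

The map $f$ has a sink near $0$ that attracts $D$. Let $U$ be any bounded open subset of its basin that contains $D$ and whose closure omits the point $1.1\,e_1$. All points of $D$ can come close to the sink in a fixed number of steps. Doeblin's condition therefore holds, and $\mu$ is unique, with the sink in its support. On the segment from $0$ to $1.1\,e_1$, the displacement of $f_0$ has a unique and nondegenerate maximum at $e_1/2$. Hence for $f$ there is an arc from the sink through $x_*$ to $1.1\,e_1$ on which $|x-f(x)|<\xi_c$, except at $x_*$. Closely spaced points on a compact subarc that avoids $x_*$ form a random orbit whose kicks are all smaller than $\xi_c$. The two halves of the arc show that $x_*\in\operatorname{supp}\mu$ and that escape is possible from points arbitrarily close to $x_*$. This verifies (H3).

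For uniform noise in a disc the constants reduce to
\begin{equation}
\kappa=\frac32,\qquad p_*=\frac1{\xi_c}\Big(\frac{2}{\pi\Delta}\Big)^{1/3},\qquad
\Delta=\frac{\Sigma+\sqrt{\Sigma^2-4J^2}}{2},\qquad \Sigma=1+J^2-\xi_cS .
\end{equation}
The open set just described contains the H\'enon diffeomorphisms
\begin{equation}
f(X,Y)=(X^2+bY,\ bX)
\end{equation}
for small $b\ne0$. The region $\{X>1.05,\ |Y|<X\}$ is forward invariant, so $U$ may be the basin of the origin intersected with any large open disc. Here $n=(1,b)/\sqrt{1+b^2}$, and the component of $x-f(x)$ along $n$ is $[(1-b^2)X-X^2]/\sqrt{1+b^2}$. Its maximum, at $X=(1-b^2)/2$, gives $\xi_c$. Expanding about $x_*$, we find
\[
\xi_c=\frac{(1-b^2)^2}{4\sqrt{1+b^2}},\qquad J=-b^2,\qquad S=\frac{2b^2}{(1+b^2)^{3/2}},\qquad
\frac1a=(1+b^2)^{3/2}-\frac{2b^2\xi_c}{(1+b^2)^2}.
\]
For this family the threshold and the entire singular factor $e^{\Phi}$ are thus known exactly.

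\medskip

It is instructive to see where the exponent $3/2$ of Ref.~\cite{RGM10} reappears. It was obtained there from the area of a parabolic cap, and the same geometry gives $\kappa=3/2$ in Eq.~(\ref{eq.loss}). That area, however, is the probability of a single favourable kick. An escaping orbit must cross the channel $u\mapsto u+\eta+au^2$, which takes about $\pi/\sqrt{a\eta}$ steps, as in type-I intermittency~\cite{PoM80}. It needs a favourable kick at each of them, and this accounts for the leading term of Eq.~(\ref{eq.log}).

The theorem has definite limits. It concerns noise in a ball and a contact point that the extreme kick sends to itself. We have not treated contact along an orbit of higher period, the heteroclinic transition of Ref.~\cite{LRT25}, or the coordinatewise uniform noise used in the simulations of Ref.~\cite{RGM10}. The constant $K$ is expressed by Eq.~(\ref{eq.K}) through the process at $\xi_c$, but not in closed form, and we give no rate for the error in Eq.~(\ref{eq.main}).

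Reference~\cite{RGM10} also suggests that changing a parameter of the map at fixed noise should produce the same scaling as changing the amplitude. This is true of the law found here. Keep $\xi=\xi_c$ and let $f_\eta$ be a smooth family that converges to $f$ uniformly on $U$ as $\eta\to0$, with $n\cdot\partial_\eta f_\eta(x_*)=1$ at $\eta=0$. The parameter entered our proof only through Eq.~(\ref{eq.step}), the smoothness of $\phi$, and the continuity of the kernel and of the set of possible steps. All of these are unchanged, so the theorem holds with the same $\Phi$.

To summarise, when bounded noise opens a trapping region at a nondegenerate fold, the escape time is asymptotically exponential, with mean $Ke^{\Phi(\eta)}$. The exponent is the area enclosed by the curve $\eta+au^2=\kappa\ln(p/p_*)/p$. The dimension and the behaviour of the noise at its edge determine $\kappa$, and the transverse fluctuations contribute the determinant $\Delta$. The rest of the dynamics affects only the constant $K$.

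\end{document}
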